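\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{url,cite}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\ES}{ES}
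\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title{A proof of the resistance spectrum conjecture\\ for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost all graphs are determined up to isomorphism by their
resistance spectrum, the multiset of effective resistances between pairs of
vertices. Baxter conjectured this for all graphs, and counterexamples exist
from order nine on. We show that the proportion of exceptions among graphs
of order $n$ is $O(n^{-1/13})$, and that all but such a proportion of graphs
can be recovered from their spectra in deterministic polynomial time. For
every fixed edge probability, a random graph is also determined by the
multiset of resistances across its edges. The proof reduces the resistances
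modulo a suitable prime divisor of the number of spanning trees. There they
become squared distances on a line, and Heron's formula restores the missing
vertex labels.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}

All graphs are finite and simple. The resistance distance $R_G(u,v)$ of Klein
and Randi\'c \cite{KleinRandic} is the effective resistance between $u$ and
$v$ when the edges of $G$ are unit resistors; it is infinite if $u$ and $v$
lie in different components. The \emph{resistance spectrum} of $G$ is the
multiset
\[
 \RS(G)=\bigl\{R_G(u,v):\{u,v\}\subseteq V(G),\ u\ne v\bigr\}.
\]
Despite the name, no eigenvalues are involved. We say that $G$ is
\emph{determined by its resistance spectrum} if $\RS(H)=\RS(G)$ implies
$H\cong G$.

The labeled matrix of resistances determines a connected graph by linear
algebra. The problem is to understand what the values say once the labels
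are gone. The largest value, the resistance diameter, already carries
structural information. Pan, Liu, and Hong \cite{PLH} proved the conjecture
of Xu, Li, Hua, and Pan \cite{XLHP} that it cannot grow when $G$ is replaced
by its line graph $L(G)$, and showed that it is preserved only by cycles and
$K_4$. Here we consider all the values together.

In 1999 Baxter conjectured that every graph is determined by its resistance
spectrum. Rickard and Baxter soon found counterexamples; see
\cite{Weisstein,XZP} for the history. There are none with at most eight
vertices, while $22$ of the $274668$ graphs of order nine and $98$ of the
$12005168$ graphs of order ten fail to be determined \cite{Weisstein}. Xu,
Zhou, and Pan \cite{XZP} constructed counterexamples of every larger order,
as well as arbitrarily large families with a common spectrum. The positive
results treat special families. For example, Liu, Pan, Jin, and Li
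\cite{LPJL} settled several classes of complete bipartite graphs, and all
complete bipartite graphs were settled in \cite{Bipartite}. As far as we
know, it had not been shown that even a positive proportion of graphs are
determined by their resistance spectra.

The corresponding question for adjacency eigenvalues is Haemers' conjecture
\cite{vanDamHaemers}. Xiang \cite{Xiang} recently proved its version for the
generalized spectrum, which is a different invariant from ours. Closer in
form is the theorem of Boutin and Kemper \cite{BoutinKemper} that a generic
point configuration is determined by its unlabeled distances; see also
Gortler, Theran, and Thurston \cite{GTT}. Resistances are squared Euclidean
distances, but these results need the points to satisfy affine dependencies,
and the $n$ points associated with a connected graph are affinely
independent.

\subsection{Main result and proof outline}

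Our main theorem shows that Baxter's conjecture is true for almost all graphs.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm with the following
property. For all but a proportion $O(n^{-1/13})$ of the graphs $G$ of order
$n$, labeled or unlabeled, $G$ is connected, $G$ is determined by its
resistance spectrum, and the algorithm returns a graph isomorphic to $G$ on
input $\RS(G)$.
\end{theorem}

The input is an unordered list of fractions in lowest terms. The method also
applies to the \emph{edge resistance spectrum} of a connected graph,
\[
 \ES(G)=\{R_G(u,v):uv\in E(G)\}.
\]
By Kirchhoff's formula, this is the multiset of probabilities with which the
edges belong to a uniform spanning tree. Write $G(n,\theta)$ for the random
graph in which each pair is an edge independently with probability $\theta$.

\begin{theorem}\label{thm:edge}
Fix $0<\theta<1$. With probability $1-O(n^{-1/13})$, the graph
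$G\sim G(n,\theta)$ is connected and is isomorphic to every connected graph
$H$ satisfying one of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\ES(H)=\ES(G)$;
\item $\RS(H)=\RS(G)$ and $|E(H)|=|E(G)|$.
\end{enumerate}
\end{theorem}

The proof finds the missing affine dependencies in characteristic $p$.
Suppose that a prime $p$ divides the number $\tau(G)$ of spanning trees, and
that the reduced Laplacian has corank one modulo $p$. Then there are points
$x_v\in\F_p$ and a constant $\gamma\ne0$ with
\[
 \tau(G)R_G(u,v)\equiv\gamma(x_u-x_v)^2\pmod p.
\]
Thus the vertices lie on a line, and every triangle has area zero. If the
$x_v$ satisfy no short additive relation, Heron's formula vanishes on no
other triple of resistances. We call such a prime \emph{separating}. It
reveals which entries of the spectrum form triangles, hence the line graph
of $K_n$ on those entries, and Whitney's theorem restores the labels. The
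test is the one-dimensional Cayley--Menger test used in
\cite{BoutinKemper,GTT}. The relation between $\cL^+$ modulo integers and the
sandpile group, which underlies the congruence, is described in
\cite{Shokrieh}.

Two difficulties remain. First, a separating prime must exist, and it must
grow with $n$, because the $x_v$ are distinct. Wood \cite{Wood} determined
the behavior of the sandpile group of a random graph at fixed primes. Nguyen
and Wood \cite{NguyenWood} treated growing primes, including rank statistics
for $p\le\exp(n^c)$. We need to control the kernel vectors themselves, at
several growing primes at once. Proposition~\ref{prop:equi} does this, and we
prove it in full. A sieve then produces a separating prime between $n^7$ and
$\exp(n^{1/6})$.

Second, a competing graph $H$ is not random, and may have large corank modulo
that prime. We avoid analyzing such graphs. Once the spectrum is known to be
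injective on a class containing almost all graphs, each graph outside the
class can share its spectrum with at most one graph inside it.

Section~2 proves the deterministic triangle test. Section~3 establishes the
equidistribution estimate, and Section~4 uses it to find separating primes.
Section~5 proves both theorems, and Section~6 gives some consequences and
open questions. Two auxiliary lemmas are proved in the appendices.

\section{Arithmetic reconstruction tools}\label{sec:tools}

\subsection{Resistances modulo a prime}

Throughout, $V=\{1,\ldots,n\}$ with $n\ge8$. For a graph $G$ on $V$, let $\cL$
be the Laplacian, and let $\cL_0$ be obtained by deleting its last row and
column. The matrix-tree theorem gives $\tau(G)=\det\cL_0$. For a pair
$e=\{u,v\}$ with $u<v$, put $\bb_e=\ee_u-\ee_v$ and $R_G(e)=R_G(u,v)$. If $G$
is connected, then
\begin{equation}\label{eq:adjugate}
 \tau(G)R_G(e)=\bb_e^{\mathsf T}\adj(\cL_0)\,\bb_e\in\Z,
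\end{equation}
where the last coordinate of $\bb_e$ is omitted. Moreover, with $R_G$
denoting the resistance matrix,
\begin{equation}\label{eq:centering}
 \cL^+=-\tfrac12PR_GP,\qquad P=I-\tfrac1n\mathbf1\mathbf1^{\mathsf T}.
\end{equation}
These standard identities can be found in \cite{Bapat}.

Let $\Gamma$ be an abelian group. A map $x\in\Gamma^V$ is \emph{grounded} if
$x_n=0$, and \emph{harmonic} if $\cL x=0$. Write $\cH_p(G)$ for the space of
grounded harmonic maps to $\F_p$. Since the coordinates of $\cL x$ sum to
zero, $\cH_p(G)$ is the kernel of $\cL_0$ modulo $p$. In particular, it is
nonzero exactly when $p\mid\tau(G)$.

A nonzero integer vector is \emph{short} if it has the form
\[
 \ee_{u_1}+\ee_{u_2}+\ee_{u_3}-\ee_{v_1}-\ee_{v_2}-\ee_{v_3},
\]
with repeated indices allowed. There are at most $n^6$ short vectors, and
every $\bb_e$ is short. A prime $p$ is \emph{separating} for $G$ if
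$p\mid\tau(G)$ and
\[
 w\cdot x\ne0\quad\text{for every short $w$ and every nonzero }x\in\cH_p(G).
\]
Short vectors annihilate constants, so this property does not depend on the
choice of the grounded vertex. It is therefore invariant under isomorphism.

\begin{lemma}[Rank-one reduction]\label{lem:rank-one}
Let $p$ be separating for $G$. Then $G$ is connected, $\cH_p(G)$ is spanned
by one vector $x$, and there is $\gamma\in\F_p^\times$ such that
\begin{equation}\label{eq:rank-one}
 \tau(G)R_G(e)\equiv\gamma\,(\bb_e\cdot x)^2\not\equiv0\pmod p
\end{equation}
for every pair $e$. In particular, $p$ divides the denominator of every
$R_G(e)$.
\end{lemma}

\begin{proof}
By definition, a nonzero member of $\cH_p(G)$ has distinct coordinates. If
$G$ were disconnected, the indicator of a component not containing $n$ would
violate this. If $\dim\cH_p(G)\ge2$, some nonzero member would have
$x_1=x_2$. Thus $G$ is connected and $\cL_0$ has corank one modulo $p$. Its
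adjugate modulo $p$ is then a nonzero symmetric matrix whose columns are
multiples of $x$, so it equals $\gamma xx^{\mathsf T}$ with $\gamma\ne0$. Now
use \eqref{eq:adjugate}. The last assertion follows because $p\mid\tau(G)$.
\end{proof}

Heron's polynomial
\[
 h(r,s,t)=r^2+s^2+t^2-2rs-2st-2tr
\]
satisfies
\begin{equation}\label{eq:heron}
 h(a^2,b^2,c^2)=(a+b+c)(a+b-c)(a-b+c)(a-b-c).
\end{equation}
For positive rationals $r,s,t$, let $\nu(r,s,t)$ be the absolute value of the
numerator of
\[
 \frac{h(r,s,t)}{\max\{r,s,t\}^2}
\]
in lowest terms. This integer is symmetric in its arguments and is unchanged
when they are multiplied by a common positive rational.

\begin{proposition}[Triangle test]\label{prop:triangle}
Let $p$ be separating for $G$, and let $e,f,g$ be distinct pairs of vertices.
Then $p$ divides $\nu(R_G(e),R_G(f),R_G(g))$ if and only if $e,f,g$ are the
sides of a triangle of the complete graph on $V$.
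\end{proposition}

\begin{proof}
Multiply the three resistances by $\tau(G)$. By Lemma~\ref{lem:rank-one},
they become integers $r,s,t$ prime to $p$. Hence $p\mid\nu(r,s,t)$ if and
only if $p\mid h(r,s,t)$. Equations \eqref{eq:rank-one} and \eqref{eq:heron}
give
\[
 h(r,s,t)\equiv\gamma^2\prod_{\pm,\pm}
 \bigl((\bb_e\pm\bb_f\pm\bb_g)\cdot x\bigr)\pmod p.
\]
Each of the four vectors $\bb_e\pm\bb_f\pm\bb_g$ is zero or short. The
product therefore vanishes exactly when one of them is zero in $\Z^V$. In
that case every vertex belongs to an even number of the three pairs, so they
form a triangle. Conversely, orienting a triangle cyclically gives a
vanishing signed sum.
\end{proof}

\subsection{From triangles to line graphs}

Call a graph on $V$ \emph{rich} if every three vertices have at least five
common neighbors. Rich graphs are connected, and $K_n$ is rich. We use
Whitney's theorem \cite{Whitney} in the following form: if $F,F'$ are
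connected graphs with at least five vertices, every isomorphism
$L(F)\to L(F')$ is induced by an isomorphism $F\to F'$.

\begin{lemma}[Recovery of the line graph]\label{lem:line}
Let $F,F'$ be rich, and let $\varphi:E(F)\to E(F')$ be a bijection such that
three edges form a triangle if and only if their images do. Then $\varphi$ is
induced by an isomorphism $F\to F'$.
\end{lemma}

\begin{proof}
Say that two distinct edges are \emph{partners} if they lie in a common
triangle. Two edges $uv,uw$ have at least five common partners, namely the
edges $uz$ with $z$ a common neighbor of $u,v,w$. Two disjoint edges have at
most four, since a common partner must meet both. Thus adjacency in the line
graph is determined by the triangles, and $\varphi$ is an isomorphism
$L(F)\to L(F')$. Whitney's theorem applies.
\end{proof}

\begin{proposition}[Rigidity at a common prime]\label{prop:rigid}
Let $G,H$ be rich graphs on $V$, and let $p$ be separating for both. If
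$\RS(G)=\RS(H)$ or $\ES(G)=\ES(H)$, then $G\cong H$.
\end{proposition}

\begin{proof}
In the first case, take a bijection of $E(K_n)$ carrying each resistance of
$G$ to an equal resistance of $H$. By Proposition~\ref{prop:triangle}, it
preserves triangles in both directions. By Lemma~\ref{lem:line}, it is
induced by a permutation of $V$. After relabeling, $R_G=R_H$, and
\eqref{eq:centering} gives $G=H$. In the second case, apply the same two
results to a resistance-preserving bijection $E(G)\to E(H)$.
\end{proof}

\section{Harmonic maps on a random graph}\label{sec:equi}

Fix $0<\theta<1$, let $G\sim G(n,\theta)$, and put
\[
 \kappa=\theta(1-\theta)\le\frac14,\qquad \varepsilon_n=\exp(-\kappa n/2).
\]
From now on $n$ is sufficiently large in terms of $\theta$, and implicit
constants depend only on $\theta$. For $t\in\R/\Z$, write
$\chi(t)=\exp(2\pi it)$, and let $\|t\|$ be the distance from $t$ to the
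nearest integer.

For a finite abelian group $\Gamma$, let $\alpha(\Gamma)$ be the number of
alternating biadditive maps $\Gamma\times\Gamma\to\R/\Z$. A map
$x\in\Gamma^V$ is \emph{generating} if its values generate $\Gamma$.

\begin{proposition}[Equidistribution]\label{prop:equi}
Let $\Gamma$ be an abelian group of odd order $q$, where
$3\le q\le\exp(n^{1/5})$. For every set $\cX$ of grounded generating maps
$V\to\Gamma$,
\[
 \left|\E\,\#\{x\in\cX:\cL x=0\}-\frac{\alpha(\Gamma)\,|\cX|}{q^{n-1}}\right|
 \le\varepsilon_n.
\]
\end{proposition}

When $\Gamma$ is fixed and $\cX$ consists of all grounded generating maps,
this is Wood's moment formula \cite{Wood}. The rest of the section proves the
proposition.

\subsection{Containers for nearly isotropic tuples}

Let $\widehat\Gamma=\Hom(\Gamma,\R/\Z)$ and $\Omega=\Gamma\oplus\widehat\Gamma$,
so that $|\Omega|=q^2$. On $\Omega$ define
\[
 Q(\xi,\eta)=\eta(\xi),\qquad
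 \beta\bigl((\xi,\eta),(\xi',\eta')\bigr)=\eta(\xi')+\eta'(\xi).
\]
The pairing $\beta$ is symmetric and nondegenerate, and
\begin{equation}\label{eq:polar}
 Q(b-c)=Q(b)+Q(c)-\beta(b,c),\qquad \beta(b,b)=2Q(b).
\end{equation}
Every subgroup $M$ satisfies $|M||M^\perp|=q^2$. Call $M$ \emph{isotropic} if
$M\subseteq M^\perp$. Then $|M|^2$ divides $q^2$, so $|M|$ divides $q$. Also
$Q$ vanishes on $M$, since its values have odd order. An isotropic subgroup
of order $q$ is called \emph{Lagrangian}; it satisfies $M=M^\perp$.

\begin{lemma}[Containers]\label{lem:container}
Let $0<\delta<1$ and $m=\lceil\delta^{-2}\log q\rceil$. There is a family
$\cC$ of at most $q^{2m}$ subsets of $\Omega$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each member of $\cC$ has at most $q/2$ elements or is a Lagrangian
subgroup.
\item If $a\in\Omega^V$ satisfies
\begin{equation}\label{eq:nearly-isotropic}
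 \frac1{n^2}\sum_{u,v\in V}\|\beta(a_u,a_v)\|^2\le\delta^2,
\end{equation}
then some $C\in\cC$ contains $a_v$ for all but at most $2\cdot10^5\,\delta n$
vertices $v$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:container} contains the proof. It adapts to a quadratic
form the level-set argument of Hal\'asz \cite{Halasz} and the sampling
construction of containers by Campos, Mattos, Morris, and Morrison
\cite{CMMM}.

\subsection{The weight of nonflat tuples}

For $b\in\Omega$, put $W(b)=|1-\theta+\theta\chi(Q(b))|$. Then
$W(b)=W(-b)\le1$, and
\begin{equation}\label{eq:W}
 W(b)^2=1-2\kappa+2\kappa\cos(2\pi Q(b)),\qquad
 W(b)\le\exp\bigl(-8\kappa\|Q(b)\|^2\bigr).
\end{equation}
The inequality uses $1-\cos(2\pi t)\ge8\|t\|^2$. Define the \emph{weight} of
$z\in\Omega^V$ by
\[
 \wt(z)=\prod_{u<v}W(z_u-z_v),
\]
and call $z$ \emph{flat} if $Q(z_u-z_v)=0$ for all $u,v$.

\begin{lemma}[Total nonflat weight]\label{lem:weight}
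The sum of $\wt(z)$ over all nonflat $z\in\Omega^V$ is at most
$q^{n-1}\varepsilon_n$.
\end{lemma}

\begin{proof}
Put $\delta=n^{-1/4}$ and $s=\lceil2\cdot10^5\,n^{3/4}\rceil$. First consider
the tuples with
\begin{equation}\label{eq:energy}
 \frac1{n^2}\sum_{u,v\in V}\|Q(z_u-z_v)\|^2>\frac{\delta^2}9.
\end{equation}
By \eqref{eq:W}, each has weight at most $\exp(-4\kappa n^{3/2}/9)$. There
are at most $q^{2n}\le\exp(2n^{6/5})$ tuples, so their total weight is at
most $q^{n-1}\varepsilon_n/2$.

Now let $z$ be nonflat and suppose that \eqref{eq:energy} fails. Choose a
vertex $o$ with $n^{-1}\sum_v\|Q(z_v-z_o)\|^2\le\delta^2/9$, and put
$a_v=z_v-z_o$. The tuple $a$ is nonflat and has the same weight as $z$. By
\eqref{eq:polar},
\[
 \|\beta(a_u,a_v)\|^2
 \le3\bigl(\|Q(a_u)\|^2+\|Q(a_v)\|^2+\|Q(a_u-a_v)\|^2\bigr),
\]
so $a$ satisfies \eqref{eq:nearly-isotropic}. Hence there is $C\in\cC$ for
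which $J=\{v:a_v\notin C\}$ has at most $s$ elements. The number of
possibilities for $z_o$, $C$, $J$, and $(a_j)_{j\in J}$ is at most
\begin{equation}\label{eq:choices}
 q^2\cdot q^{2m}\cdot(s+1)(nq^2)^s=\exp\bigl(O(n^{19/20})\bigr),
\end{equation}
because $m=O(n^{7/10})$ and $\log q\le n^{1/5}$. Fix these data. We claim
that the nonflat tuples $a$ compatible with them have total weight at most
\begin{equation}\label{eq:completion}
 \bigl(q\exp(-\kappa)\bigr)^{n-|J|}\le q^n\exp(-\kappa(n-s)).
\end{equation}

If $|C|\le q/2$, the claim follows by counting tuples, since
$1/2\le\exp(-\kappa)$. Suppose that $C$ is Lagrangian. Then $J$ is nonempty,
for otherwise $a$ would be flat. Choose $j\in J$ and put
$c=a_j\notin C^\perp$. For $b\in C$, equation \eqref{eq:polar} gives
$Q(b-c)=Q(c)-\beta(b,c)$, and therefore $\sum_{b\in C}\chi(Q(b-c))=0$. By
\eqref{eq:W} and Cauchy--Schwarz,
\[
 \sum_{b\in C}W(b-c)\le q\sqrt{1-2\kappa}\le q\exp(-\kappa).
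\]
In $\wt(a)$, retain only the factors $W(a_v-c)$ with $v\notin J$, and sum
over each $a_v\in C$. This proves the claim.

The product of \eqref{eq:choices} and \eqref{eq:completion} is
$q^n\exp(-\kappa n+O(n^{19/20}))$, which is at most $q^{n-1}\varepsilon_n/2$.
\end{proof}

\subsection{Proof of the equidistribution estimate}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Fix $x\in\cX$. For a grounded $y\in\widehat\Gamma^V$, put $z_v=(x_v,y_v)$.
Then
\[
 \sum_{v\in V}y_v\bigl((\cL x)_v\bigr)=\sum_{uv\in E(G)}Q(z_u-z_v).
\]
The vector $\cL x$ vanishes if its first $n-1$ coordinates do. Orthogonality
of characters and independence of the edges therefore give
\begin{equation}\label{eq:fourier}
 \PP(\cL x=0)=\frac1{q^{n-1}}\sum_{y\text{ grounded}}\ \prod_{u<v}
 \bigl(1-\theta+\theta\chi(Q(z_u-z_v))\bigr).
\end{equation}

Every $y$ for which $z$ is flat contributes $1$ to the sum. We count these
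$y$. Since $z_n=0$, flatness and \eqref{eq:polar} show that the $z_v$
generate an isotropic subgroup $M$. It projects onto $\Gamma$ and has order
at most $q$, so it is the graph of a homomorphism
$\phi:\Gamma\to\widehat\Gamma$. Thus $y_v=\phi(x_v)$, and $\phi(\xi)(\xi)=0$
for all $\xi\in\Gamma$ because $Q$ vanishes on $M$. Conversely, every such
$\phi$ gives a flat tuple, and distinct $\phi$ give distinct $y$ because $x$
is generating. The number of flat terms is therefore $\alpha(\Gamma)$.

Sum \eqref{eq:fourier} over $x\in\cX$. The remaining terms correspond to
distinct nonflat tuples, so by Lemma~\ref{lem:weight} their total
contribution has absolute value at most $\varepsilon_n$.
\end{proof}

\section{Separating primes}\label{sec:primes}

Let $\cP$ be the set of primes $p$ with $n^7\le p\le\exp(n^{1/6})$. The lower
endpoint makes short relations unlikely. The upper endpoint is large enough
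for $\cP$ to contain a divisor of $\tau(G)$ with high probability.

\subsection{Exclusion of short relations}

\begin{lemma}[No short relations]\label{lem:no-relation}
With probability $1-O(1/n)$, every $p\in\cP$ that divides $\tau(G)$ is
separating for $G$.
\end{lemma}

\begin{proof}
Fix $p\in\cP$ and a short vector $w$. The entries of $w$ lie in $[-3,3]$ and
sum to zero, so one of the first $n-1$ entries is nonzero modulo $p$. Hence
there are $p^{n-2}-1$ nonzero grounded maps $x\in\F_p^V$ with $w\cdot x=0$.
All are generating, and $\alpha(\F_p)=1$. By Proposition~\ref{prop:equi}, the
expected number that are harmonic is at most $1/p+\varepsilon_n$. If one is
harmonic, so are its $p-1$ nonzero multiples. The probability that this
happens for some $p$ and $w$ is therefore at most
\[
 n^6\sum_{p\in\cP}\left(\frac1{p(p-1)}+\varepsilon_n\right)
 \le\frac{n^6}{n^7-1}+n^6\exp(n^{1/6})\,\varepsilon_n=O(1/n).\qedhere
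\]
\end{proof}

\subsection{A prime divisor of the number of spanning trees}

\begin{lemma}[Existence of a divisor]\label{lem:divisor}
With probability $1-O(n^{-1/13})$, some $p\in\cP$ divides $\tau(G)$.
\end{lemma}

\begin{proof}
We use the square weights of Selberg's sieve \cite{MV}. Put
\[
 k=\lceil\log n\rceil,\qquad \mu_p=\frac1{p-1},\qquad
 X_p=\frac{|\cH_p(G)|-1}{p-1}.
\]
Thus $X_p$ counts the one-dimensional subspaces of $\cH_p(G)$, and $X_p=0$
exactly when $p\nmid\tau(G)$.

\emph{Joint moments.} Let $A,B\subseteq\cP$ be disjoint, with
$1\le|A|+|B|\le2k$, and take
\[
 \Gamma=\prod_{p\in A}\F_p\times\prod_{p\in B}\F_p^2.
\]
Its order is at most $\exp(4kn^{1/6})\le\exp(n^{1/5})$, and
$\alpha(\Gamma)=\prod_{p\in B}p$. A grounded generating harmonic map to
$\Gamma$ consists of a nonzero element of $\cH_p(G)$ for each $p\in A$ and an
ordered linearly independent pair in $\cH_p(G)$ for each $p\in B$. The number
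of these maps is
\[
 \prod_{p\in A}(p-1)X_p\prod_{p\in B}(p-1)^2X_p(X_p-1).
\]
Among all grounded maps to $\Gamma$, the proportion that are not generating
is at most $\sum_{p\in A\cup B}2p^{2-n}\le\varepsilon_n$. Apply
Proposition~\ref{prop:equi} to the set of all grounded generating maps, and
divide by the powers of $p-1$. Since $\mu_p\le1$ and $p\mu_p^2\le1$, we obtain
\begin{equation}\label{eq:moments}
 \E\Bigl[\prod_{p\in A}X_p\prod_{p\in B}X_p(X_p-1)\Bigr]
 =\prod_{p\in A}\mu_p\prod_{p\in B}p\mu_p^2+O(\varepsilon_n).
\end{equation}
This also holds when $A=B=\varnothing$.

\emph{Approximate orthogonality.} Put $Y_p=(\mu_p-X_p)/2$ and
$Y_A=\prod_{p\in A}Y_p$. In terms of $1$, $X_p$, and $X_p(X_p-1)$,
\[
 Y_p=\frac{\mu_p}2-\frac12X_p,\qquad
 Y_p^2=\frac{\mu_p^2}4+\frac{1-2\mu_p}4X_p+\frac14X_p(X_p-1).
\]
In each expression, the absolute values of the coefficients sum to at most
$1$. Replacing $X_p$ by $\mu_p$ and $X_p(X_p-1)$ by $p\mu_p^2$ turns the
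first expression into $0$ and the second into
$(\mu_p+(p-1)\mu_p^2)/4=\mu_p/2$. Hence \eqref{eq:moments} gives, uniformly
for subsets $A,A'\subseteq\cP$ of size at most $k$,
\begin{equation}\label{eq:orthogonal}
 \E[Y_AY_{A'}]=\mathbf1_{\{A=A'\}}\prod_{p\in A}\frac{\mu_p}2+O(\varepsilon_n).
\end{equation}

\emph{The sieve bound.} Define
\[
 \Phi=\sum_{|A|\le k}Y_A,\qquad
 Z=\sum_{|A|\le k}\ \prod_{p\in A}\frac{\mu_p}2\ge1.
\]
Each sum has at most $\exp(kn^{1/6})$ terms, so \eqref{eq:orthogonal} yields
$\E\Phi^2=Z+o(1)\le2Z$. If no member of $\cP$ divides $\tau(G)$, then
$\Phi=Z$. By Markov's inequality, this event has probability at most $2/Z$.

It remains to estimate $Z$. Mertens' theorem
$\sum_{p\le t}1/p=\log\log t+O(1)$ \cite{MV} gives
\[
 \sum_{p\in\cP}\mu_p=\tfrac16\log n-\log\log n+O(1).
\]
Form a random subset of $\cP$ by including each $p$ independently with
probability $\mu_p/(2+\mu_p)$. Its expected size is at most $k/2$, so its
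size is at most $k$ with probability at least $1/2$. That probability equals
$Z/\prod_{p\in\cP}(1+\mu_p/2)$. Consequently
\[
 \frac2Z\le4\prod_{p\in\cP}\Bigl(1+\frac{\mu_p}2\Bigr)^{-1}
 =O\bigl(n^{-1/12}\sqrt{\log n}\bigr)=O(n^{-1/13}).\qedhere
\]
\end{proof}

\subsection{Generic graphs}

Call a graph $G$ on $V$ \emph{generic} if it is rich, some prime in $\cP$
divides $\tau(G)$, and every prime in $\cP$ dividing $\tau(G)$ is separating
for $G$. This property is invariant under isomorphism.

\begin{corollary}\label{cor:generic}
The graph $G(n,\theta)$ is generic with probability $1-O(n^{-1/13})$. Two
generic graphs on $V$ with the same resistance spectrum, or with the same
edge resistance spectrum, are isomorphic.
\end{corollary}

\begin{proof}
The number of common neighbors of three given vertices is binomial with
parameters $n-3$ and $\theta^3$. By a union bound, richness fails with
exponentially small probability. Lemmas~\ref{lem:no-relation}
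and~\ref{lem:divisor} now give the first assertion.

For the second, let $G,H$ be the two graphs, and choose $p\in\cP$ separating
for $G$. By Lemma~\ref{lem:rank-one}, $p$ divides the denominator of every
entry of the common spectrum. Equation \eqref{eq:adjugate} for $H$ shows that
$p\mid\tau(H)$. Since $H$ is generic, $p$ is separating for $H$, and
Proposition~\ref{prop:rigid} applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:edge}}\label{sec:proof}

\subsection{Nongeneric competitors}

To compare isomorphism classes, we use the following form of the
Erd\H{o}s--R\'enyi asymmetry estimate \cite{ErdosRenyi}. A proof is included
in Appendix~\ref{app:aut}.

\begin{lemma}[Automorphisms]\label{lem:aut}
For $G\sim G(n,\theta)$, one has $\E(|\Aut G|-1)=O(n^2\exp(-\kappa n))$.
\end{lemma}

Give the isomorphism class of a graph $F$ on $V$ the \emph{mass}
\[
 \omega(F)=n!\,\theta^{|E(F)|}(1-\theta)^{\binom n2-|E(F)|}
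 =|\Aut F|\cdot\PP(G\cong F),
\]
and extend $\omega$ additively to sets of classes. For any such set $\cB$,
\begin{equation}\label{eq:mass}
 \PP(G\in\cB)\le\omega(\cB)\le\PP(G\in\cB)+\E(|\Aut G|-1).
\end{equation}

\begin{lemma}[Counting competitors]\label{lem:count}
Let $\iota$ be an isomorphism invariant of connected graphs on $V$ that takes
different values on nonisomorphic generic graphs. Assume that $\theta=1/2$,
or that $\iota$ determines the number of edges. Let $\cB$ consist of the
classes that are nongeneric or share their value of $\iota$ with another
class. Then $\omega(\cB)=O(n^{-1/13})$.
\end{lemma}

\begin{proof}
Let $\cN$ be the set of nongeneric classes. Corollary~\ref{cor:generic},
Lemma~\ref{lem:aut}, and \eqref{eq:mass} give $\omega(\cN)=O(n^{-1/13})$. For
each class in $\cB\setminus\cN$, choose a different class with the same value
of $\iota$. The chosen class lies in $\cN$. No class is chosen twice, since
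two generic classes never have the same value. Under either assumption, a
class and the one chosen for it have equal mass. Thus
$\omega(\cB)\le2\omega(\cN)$.
\end{proof}

\subsection{Proof of the uniqueness statements}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
Take $\theta=1/2$ and $\iota=\RS$. Corollary~\ref{cor:generic} verifies the
hypothesis of Lemma~\ref{lem:count}; let $\cB$ be the resulting set. Suppose
that $G\notin\cB$ and $\RS(H)=\RS(G)$. The spectrum has $\binom n2$ entries,
all finite, so $H$ is connected and has order $n$. Hence $H\cong G$.

By \eqref{eq:mass}, the proportion of labeled graphs in $\cB$ is at most
$\omega(\cB)$. All classes have the same mass, and their total mass is at
least $1$. The proportion of unlabeled graphs in $\cB$ is therefore also at
most $\omega(\cB)=O(n^{-1/13})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
For a connected graph $H$, the multiset $\ES(H)$ has $|E(H)|$ entries, and
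their sum is $|V(H)|-1$ by Foster's theorem \cite{Foster}. Thus either
condition forces $H$ to have the same order and the same number of edges as
$G$. Apply Lemma~\ref{lem:count} to $\iota(F)=\ES(F)$ and to
$\iota(F)=(\RS(F),|E(F)|)$, and use \eqref{eq:mass}.
\end{proof}

\subsection{Reconstruction in polynomial time}

The algorithm does not find a separating prime. It uses factor refinement
\cite{BDS} to produce a short list of integers, one of which performs the
same test.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $G$ lie outside the set $\cB$ from the uniqueness proof, and let $p$ be
separating for $G$. Each entry of the input has $O(n\log n)$ bits, because
$\tau(G)\le n^{n-2}$ and $R_G(e)\le n-1$. For every triple $T$ of positions
in the input list, compute the integer $\nu_T=\nu(r,s,t)$ from its three
entries.

All the $\nu_T$ are nonzero. If $T$ is not a triangle, then $p\nmid\nu_T$. If
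$T$ is a triangle, then $h(r,s,t)=(r+s-t)^2-4rs$ equals $-4$ times the Gram
determinant, with respect to $\cL^+$, of two of its vectors $\bb_e$. These
are linearly independent, and $\cL^+$ is positive definite on
$\mathbf1^\perp$.

Start with the list of all $\nu_T>1$. While two members $a,b$ have
$d=\gcd(a,b)>1$, replace them by $a/d$, $d$, and $b/d$, discarding ones. The
product of the list decreases by a factor $d\ge2$, so the process ends after
polynomially many steps. The final list $c_1,\ldots,c_\ell$ is pairwise
coprime, and every $\nu_T$ is a product of powers of its members. Exactly one
member $c_{i_0}$ is divisible by $p$. By Proposition~\ref{prop:triangle},
\[
 c_{i_0}\mid\nu_T\quad\Longleftrightarrow\quad p\mid\nu_T
 \quad\Longleftrightarrow\quad T\text{ is a triangle}.
\]

For each $i$, join two positions if they belong to a triple $T$ with
$c_i\mid\nu_T$. Use a polynomial-time line-graph algorithm
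\cite{Roussopoulos} to test whether the resulting graph is $L(K_n)$ and, if
so, to identify the positions with the pairs of $V$. This arranges the input
in a symmetric matrix $R$ with zero diagonal. Test whether
$(-\frac12PRP)^+$ is the Laplacian of a connected graph with resistance
matrix $R$, and return the first graph that passes.

For $i=i_0$, the graph on the positions is the true copy of $L(K_n)$. By
Whitney's theorem, $R$ equals $R_G$ up to relabeling, so the test succeeds.
Any graph that passes has spectrum $\RS(G)$, and is therefore isomorphic to
$G$.
\end{proof}

\section{Concluding remarks}

In a generic graph, all $\binom n2$ resistances are distinct. Indeed, if
$e\ne f$ and $R_G(e)=R_G(f)$, then \eqref{eq:rank-one} makes one of the short
vectors $\bb_e\pm\bb_f$ orthogonal to $x$. In particular, the resistance
diameter of almost every graph is attained by exactly one pair.

Almost all graphs are also determined by the multiset of commute times of
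simple random walk. These times are $2|E(G)|R_G(u,v)$ \cite{CRRST}, and the
factor $2|E(G)|$ is prime to every member of $\cP$. Since $\nu$ is invariant
under scaling, the proofs of Corollary~\ref{cor:generic} and
Proposition~\ref{prop:rigid} show that two generic graphs with the same
commute times have proportional resistance matrices after relabeling. Their
Laplacians are then proportional, hence equal, and Lemma~\ref{lem:count}
applies with $\theta=1/2$.

We do not expect the exponent $1/13$ to be sharp. In the other direction, Xu,
Zhou, and Pan \cite{XZP} give two nonisomorphic rooted graphs of order nine
that can be exchanged at a cut vertex without changing the resistance
spectrum. Attaching them to the $2$-connected graphs of order $n-8$ shows
that the proportion of exceptions is at least $2^{-O(n)}$. It remains open
whether this proportion is exponentially small. The edge count in
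Theorem~\ref{thm:edge}(ii) is used only to compare masses in
Lemma~\ref{lem:count}, and we have not removed it for $\theta\ne1/2$. The
present estimates also do not cover sparse random graphs or random regular
graphs.

\section*{Data availability}
None of the proofs relies on data or computer calculation.

\appendix

\section{Proof of the container lemma}\label{app:container}

\begin{proof}[Proof of Lemma~\ref{lem:container}]
For a tuple $\sigma\in\Omega^\ell$ of any length and for $b\in\Omega$, put
\[
 |b|_\sigma=\left(\frac1\ell\sum_{i=1}^\ell\|\beta(b,\sigma_i)\|^2\right)^{1/2}.
\]
Then $|-b|_\sigma=|b|_\sigma$, and Minkowski's inequality gives
$|b+b'|_\sigma\le|b|_\sigma+|b'|_\sigma$.

\emph{Construction.} For each $\sigma\in\Omega^m$, define
\[
 S=\{b:|b|_\sigma^2\le2\delta\},\qquad
 T=\underbrace{S+\cdots+S}_{46\text{ terms}},\qquad
 T^*=\Bigl\{c:\frac1{|T|}\sum_{b\in T}\|\beta(b,c)\|^2\le\frac1{40}\Bigr\}.
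\]
The set $S$ is symmetric and contains $0$, so $S\subseteq T$. We show that
$S\cap T^*$ has at most $q/2$ elements or lies in a Lagrangian subgroup.

Let $f(c)=|T|^{-1}\sum_{b\in T}\chi(\beta(b,c))$. Since
$\cos(2\pi t)\ge1-2\pi^2\|t\|^2$, every $c\in T^*$ satisfies
$\operatorname{Re}f(c)\ge1-\pi^2/20>1/2$. Nondegeneracy of $\beta$ and
Parseval's identity give $\sum_{c\in\Omega}|f(c)|^2=q^2/|T|$. Hence
\[
 |T^*|\le\frac{4q^2}{|T|}.
\]
Suppose that $|S\cap T^*|>q/2$. Then $|S|>q/2$ and $|T^*|>q/2$, so
\begin{equation}\label{eq:small-growth}
 |T|<8q<16|S|.
\end{equation}
In the Cayley graph generated by $S$, the set $T$ is the ball of radius $46$
about $0$. If $T$ is not the whole subgroup generated by $S$, there are
elements $g_0,\ldots,g_{15}$ at distances $0,3,\ldots,45$ from $0$. The
sixteen sets $g_j+S$ are disjoint and lie in $T$, contradicting
\eqref{eq:small-growth}. Thus $T$ is a subgroup. Now $f$ vanishes outside
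$T^\perp$, so $T^*\subseteq T^\perp$ and
\[
 S\cap T^*\subseteq T\cap T^\perp.
\]
The subgroup on the right is isotropic. Its order divides $q$ and exceeds
$q/2$, so it is Lagrangian.

Let $C_\sigma=S\cap T^*$ if this set has at most $q/2$ elements, and let
$C_\sigma=T\cap T^\perp$ otherwise. The family
$\cC=\{C_\sigma:\sigma\in\Omega^m\}$ has at most $q^{2m}$ members and
satisfies~(i).

\emph{Covering.} Let $a$ satisfy \eqref{eq:nearly-isotropic}. Choose the
entries of $\sigma\in\Omega^m$ independently, each equal to $a_v$ for a
uniformly random $v$. For fixed $b$, the quantity $|b|_\sigma^2$ is an
average of $m$ independent variables in $[0,1/4]$ with mean $|b|_a^2$.
Hoeffding's inequality \cite{Hoeffding} gives
\[
 \PP\Bigl(\bigl||b|_\sigma^2-|b|_a^2\bigr|>\delta\Bigr)
 \le2\exp(-32m\delta^2)\le2q^{-32}.
\]
There are $q^2$ elements $b$. We may therefore fix $\sigma$ such that
\begin{equation}\label{eq:sample}
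 \bigl||b|_\sigma^2-|b|_a^2\bigr|\le\delta\qquad(b\in\Omega).
\end{equation}

By \eqref{eq:nearly-isotropic}, the average of $|a_v|_a^2$ is at most
$\delta^2$. Thus at most $\delta n$ vertices have $|a_v|_a^2>\delta$, and all
the others have $a_v\in S$ by \eqref{eq:sample}. For $b\in T$, subadditivity
and \eqref{eq:sample} give
$|b|_a^2\le(2\cdot46^2+1)\delta=4233\,\delta$. Averaging over $b$,
\[
 \frac1n\sum_{v\in V}\frac1{|T|}\sum_{b\in T}\|\beta(b,a_v)\|^2\le4233\,\delta.
\]
Hence at most $40\cdot4233\,\delta n$ vertices have $a_v\notin T^*$. In
total, fewer than $2\cdot10^5\,\delta n$ vertices have $a_v\notin S\cap T^*$.
Since $S\cap T^*\subseteq C_\sigma$, this proves~(ii).
\end{proof}

\section{Proof of the automorphism estimate}\label{app:aut}

\begin{proof}[Proof of Lemma~\ref{lem:aut}]
Consider a permutation of $V$ that moves exactly $j\ge2$ vertices. A pair
containing a moved vertex is fixed only if it is a $2$-cycle of the
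permutation. The number of moved pairs is therefore at least
\[
 j(n-j)+\binom j2-\frac j2\ge\frac{j(n-2)}2.
\]
The permutation is an automorphism exactly when each orbit of pairs consists
entirely of edges or entirely of nonedges. For an orbit of size $t\ge2$, this
has probability
\[
 \theta^t+(1-\theta)^t\le\bigl(\theta^2+(1-\theta)^2\bigr)^{t/2}
 =(1-2\kappa)^{t/2}\le\exp(-\kappa t).
\]
Different orbits are independent, and at most $n^j$ permutations move $j$
vertices. Consequently
\[
 \E(|\Aut G|-1)\le\sum_{j\ge2}\bigl(n\exp(-\kappa(n-2)/2)\bigr)^j
 =O\bigl(n^2\exp(-\kappa n)\bigr).\qedhere
\]
\end{proof}

\end{document}
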